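\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{A short proof of the zero--one $k$-law for random hypergraphs\\
near the top of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Popova determined, up to two possible values, the largest $\alpha<s-1$ for which the random
$s$-uniform hypergraph $G^s(n,n^{-\alpha})$ violates the zero--one law for sentences of quantifier
depth $k$. We give a short, self-contained proof of this result and of the full zero--one $k$-law
behind it. One inequality for the Euler characteristic replaces the classification of cyclic
extensions, and Duplicator maintains a single invariant. The same tools give a short proof of
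Popova's bound on the largest limit point of the spectrum, improved by a factor of two.
\end{abstract}

\section{Introduction}

Fix $s\ge3$ and $k\ge s+1$. In $G^s(n,p)$ each $s$-subset of $[n]$ is an edge independently with
probability $p$. First-order sentences use equality and a predicate $N(x_1,\dots,x_s)$, which says
that its arguments are the $s$ vertices of an edge. The \emph{zero--one $k$-law} holds if the
probability of every sentence of quantifier depth at most $k$ tends to $0$ or to $1$. The
\emph{spectrum} $S_k$ is the set of $\alpha\in(0,s-1)$ for which this law fails in
$G^s(n,n^{-\alpha})$. Throughout, $\lambda>1$ and
\[
M=2^{k-s+1},\qquad \alpha=\alpha(\lambda)=s-1-\frac1\lambda,\qquad p=n^{-\alpha}.
\]

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] Let $\lambda>M$ be irrational, or let $\lambda=M+a/b$ with coprime positive integers
$a,b$ such that $a+b\ge M$. Then $\alpha(\lambda)\notin S_k$.
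\item[(b)] If $\lambda$ is an integer and $5\le\lambda\le2M-3$, then $\alpha(\lambda)\in S_k$.
\end{enumerate}
Consequently $\max S_k\in\{\alpha(2M-3),\,\alpha(2M-2)\}$.
\end{theorem}

The consequence is immediate: (a) omits only finitely many $\lambda>M$, and the only omitted value
above $2M-3$ is $2M-2$.

\begin{theorem}\label{limit}
If $k\ge s+4$, then $s-1-2^{-(k-s-3)}$ is a limit point of $S_k$.
\end{theorem}

\paragraph{Previous results.}
Shelah and Spencer \cite{SS} proved the zero--one law for $G(n,n^{-\alpha})$ with $\alpha$
irrational; the hypergraph version is in Matushkin and Popova \cite{MP}. For graphs, Zhukovskii
\cite{Z1,Z2,Z3} proved the analogue of Theorem~\ref{main}(a), showed that
$\max S_k=1-1/(2^k-2)$ for $k\ge4$, and found the limit point $1-2^{-(k-5)}$ for $k\ge8$.

Theorem~\ref{main} is due to Popova. Part (a) is Theorem~7 of \cite{P} together with the earlier law
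from \cite{P0} (Theorem~3 of \cite{P}). Part (b), for $\lambda>M$, is Theorem~8 of \cite{P}.
Theorem~6 of \cite{P} gives the limit point $s-1-2^{-(k-s-4)}$ when $k-s$ is large enough. To our
knowledge, these are the best results and the only proofs to date.

The proof of (a) in \cite{P} uses three patterns of cyclic extensions, two notions of equivalence
of positions, and three kinds of strategy, one of them imported from \cite{MP}. It also needs a
theorem that counts maximal extensions uniformly over all root tuples. The negative results there
use two Poisson limit theorems.

\paragraph{What is new.}
The main contribution is the proof.
\begin{itemize}
\item One inequality, defining \emph{$m$-closed} subgraphs, replaces the cyclic extensions. We never
need to know the shape of an obstruction.
\item One invariant, a common \emph{chart}, replaces both notions of equivalence. A single lemma
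carries it from each scale to the next.
\item Maximal extensions are not counted. The extensions that Duplicator needs follow
deterministically from first and second moment facts.
\item One application of Harris's inequality replaces both Poisson theorems.
\end{itemize}
Theorem~\ref{limit} is slightly stronger than the known bound. Like \cite{P}, we do not decide
between the two values of $\max S_k$.

\paragraph{Borrowed ideas and tools.}
The weight $\delta$, safe extensions and almost sure theories come from \cite{SS,S}. Our closedness
is a bounded variant of the self-sufficiency used in \cite{BS}. Obtaining genericity from extensions
of small weight is in the spirit of Laskowski \cite{L}. Halving the scale in each round, and the
arithmetic in Lemma~\ref{first}, follow \cite{Z3,P}. Charts formalize a device of \cite{P}, where
Duplicator postpones a choice among parallel paths. The sentences in Sections~\ref{fail}
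and~\ref{lim} are simplified forms of those in \cite{P}, and Lemma~\ref{core} conditions on one copy
as in \cite[Lemma~1]{Z3}.

Besides the inequalities of Markov and Chebyshev, we use three textbook facts \cite{AS,EF}.
\begin{itemize}
\item \emph{Compactness.} A first-order consequence of a set of sentences follows from finitely
many of them.
\item \emph{The Ehrenfeucht game.} In each of $k$ rounds, Spoiler pebbles a vertex in one of two
structures and Duplicator pebbles a vertex in the other. If she can ensure that the pebbles define
an isomorphism of induced substructures, then the structures agree on all sentences of depth at
most $k$.
\item \emph{Harris's inequality.} In $G^s(n,p)$, the probability of an intersection of decreasing
events is at least the product of their probabilities.
\end{itemize}

\section{Closed subgraphs}

From now on ``graph'' means $s$-uniform hypergraph. Subgraphs are finite, and neither subgraphs nor
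copies need be induced. We write $A+x$ for $A$ with a new isolated vertex $x$.

A \emph{path} of length $\ell\ge0$ is a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ of distinct
vertices and edges with $v_{i-1},v_i\in e_i$. As a subgraph, it includes all vertices of its edges.
It is \emph{loose} if each $e_i$ meets the earlier edges in no vertex other than $v_{i-1}$. Paths
define the distance $d$.

For a finite graph $K$ with $v(K)$ vertices and $e(K)$ edges, put
\[
\chi(K)=v(K)-(s-1)e(K),\qquad \delta(K)=v(K)-\alpha e(K)=\chi(K)+e(K)/\lambda .
\]
The expected number of copies of $K$ in $G^s(n,p)$ has order $n^{\delta(K)}$. The integer $\chi(K)$
is the Euler characteristic of the vertex--edge incidence graph: its number of components minus its
number of independent cycles. We have $\chi(A\cup B)+\chi(A\cap B)=\chi(A)+\chi(B)$, and likewise
for $\delta$. Adding a new edge that has $j$ vertices in the current graph changes $\chi$ by $1-j$.

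\begin{definition}
A subgraph $A$ of $G$ is \emph{$m$-closed} if $\chi(J)\ge\chi(A)$ whenever $A\subseteq J\subseteq G$
and $e(J)\le e(A)+m$. A finite graph $K\supseteq A$ is \emph{safe over $A$} if $\delta(J)>\delta(A)$
whenever $A\subsetneq J\subseteq K$. It is \emph{safe} if it is safe over the empty graph.
\end{definition}

A subgraph $J$ witnessing that $A$ is not $m$-closed has fewer than $v(A)+(s-1)m$ vertices, and
\begin{equation}\label{drop}
\delta(J)\le\delta(A)-(1-m/\lambda).
\end{equation}

\begin{lemma}\label{closed}
Let $A$ be $m$-closed in $G$.
\begin{enumerate}
\item[(i)] Suppose $A\subseteq A'\subseteq G$, $e(A')=e(A)+j$ with $j\le m$, and
$\chi(A')\le\chi(A)$. Then $\chi(A')=\chi(A)$, and $A'$ is $(m-j)$-closed and safe over $A$.
\item[(ii)] Every path of length at most $m$ with both ends in $A$ lies in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two claims follow from the definition. If $A\subsetneq J\subseteq A'$, then
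$\chi(J)\ge\chi(A)$, and $J$ has either a new edge or only new vertices. In both cases
$\delta(J)>\delta(A)$.

(ii) Otherwise add the missing edges of the path to $A$ in order. Each meets the current graph, and
the last meets it in at least two vertices. So $\chi$ decreases, a contradiction.
\end{proof}

\begin{lemma}\label{axioms}
For fixed $K$, $A$ and $m$, each of the following holds in $G^s(n,p)$ with probability tending to
$1$.
\begin{enumerate}
\item[(A1)] If $\delta(K)<0$, there is no copy of $K$.
\item[(A2)] If $K$ is safe and $m<\lambda$, there is an $m$-closed copy of $K$.
\item[(A3)] If $K$ is safe over $A$, every embedding of $A$ extends to an embedding of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Markov's inequality gives (A1).

Let $K\ne A$ be safe over $A$. Fix an injection $f\colon V(A)\to[n]$ and a set $W$ of $\Omega(n)$
vertices outside its image. Let $X$ count the injective extensions of $f$ that send the new vertices
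of $K$ into $W$ and the new edges to edges. Its mean $\mu$ has order $n^{\delta(K)-\delta(A)}$.
Pairs of extensions that overlap in a given $J$, where $A\subsetneq J\subseteq K$, contribute
$O(\mu^2n^{\delta(A)-\delta(J)})$ to the variance. All other pairs are independent. By Chebyshev's
inequality,
\begin{equation}\label{cheb}
\Pr(X<\mu/2)=O(n^{-\varepsilon}),\qquad
\varepsilon=\min_{A\subsetneq J\subseteq K}\bigl(\delta(J)-\delta(A)\bigr)>0 .
\end{equation}

For (A2), take $A=\varnothing$ and $W=[n]$. By \eqref{drop}, the expected number of embeddings of
$K$ whose image is not $m$-closed is $O(\mu n^{m/\lambda-1})=o(\mu)$. Combine Markov's inequality
with \eqref{cheb}.

For (A3), take a fixed number $h>v(A)/\varepsilon$ of disjoint sets $W$. By safety, every new edge
contains a new vertex, so the $h$ trials are independent. Thus $f$ has no extension with probability
$O(n^{-\varepsilon h})=o(n^{-v(A)})$. Sum over $f$.
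\end{proof}

Each instance of (A1)--(A3) is a first-order sentence. Call a graph a \emph{model} if it satisfies
all of them. Models are infinite, by (A3). By compactness, \emph{a sentence that is true in all
models has probability tending to $1$}. Working in models spares us all bookkeeping of sizes.

\begin{lemma}\label{extend}
Let $B$ be an $m$-closed subgraph of a model $H$, and let $K\supseteq B$ be a finite graph, not
assumed to lie in $H$. Suppose that either
\begin{enumerate}
\item[(i)] $K$ is safe over $B$ and $\delta(K)-\delta(B)<1-m/\lambda$, or
\item[(ii)] $K$ is $B$ with one new isolated vertex, and $2m<\lambda$.
\end{enumerate}
Then the inclusion of $B$ in $H$ extends to an embedding of $K$ with $m$-closed image.
\end{lemma}

\begin{proof}
(i) Put $\eta=1-m/\lambda-\delta(K)+\delta(B)>0$. By (A1), $\delta$ is bounded below on the
subgraphs of $H$ containing $B$. Choose such a subgraph $C$ whose weight exceeds the infimum by less
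than $\eta$. The graph obtained by gluing $K$ to $C$ along $B$ is safe over $C$. So by (A3) we may
assume that $K\subseteq H$ and $K\cap C=B$.

The graph $K\cup C$ is $m$-closed, since otherwise \eqref{drop} would give a subgraph containing $B$
of weight at most $\delta(C)-\eta$. Now let $K\subseteq J\subseteq H$ with $e(J)\le e(K)+m$. As
$K\cup C$ and $B=K\cap C$ are both $m$-closed,
\[
\chi(J)=\chi(J\cup C)+\chi(J\cap C)-\chi(C)\ge\chi(K\cup C)+\chi(K\cap C)-\chi(C)=\chi(K).
\]

(ii) By (A2), $H$ has a $2m$-closed edgeless subgraph $Y$ with $v(B)+1$ vertices. Their pairwise
distances exceed $2m$, so some $y\in Y$ has $d(y,B)>m$. Let $B+y\subseteq J\subseteq H$ with
$e(J)\le e(B)+m$. The component $J_1$ of $y$ in $J$ cannot reach $B$. Hence it has at most $m$ edges
and meets $Y$ only in $y$. Closedness of $Y$ gives $\chi(J_1)\ge1$, and closedness of $B$ gives
$\chi(J\setminus J_1)\ge\chi(B)$. So $\chi(J)\ge\chi(B+y)$.
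\end{proof}

\section{The zero--one law}

In this section $\lambda$ is as in Theorem~\ref{main}(a). A \emph{position} $(G,\bar x)$ is a model
with a nonempty tuple of pebbled vertices. Let $K$ be a finite graph with a marked tuple of the same
length. Copies of $K$ in the position must send the marked tuple to $\bar x$.

\begin{definition}
$K$ is an \emph{$m$-chart} of $(G,\bar x)$ if every path of length at most $m$ with both ends
pebbled lies in some $(m-1)$-closed copy of $K$.
\end{definition}

The copy may depend on the path. Paths of length $0$ count, so at least one such copy exists. By
Lemma~\ref{closed}(ii), an $m$-closed subgraph containing the pebbles is an $m$-chart.

Duplicator will obtain a common $M$-chart in the first round, halve the scale until it is $2$, and
then survive $s-1$ more rounds.

\begin{lemma}[First round]\label{first}
Every vertex $x$ of a model lies in a safe $(M-1)$-closed subgraph.
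\end{lemma}

\begin{proof}
Start with $A=\{x\}$. While $A$ is not $(M-1)$-closed, replace it by a witness to this. After $t$
steps, $e(A)\le t(M-1)$ and $\chi(A)\le1-t$. Since $\delta(A)\ge0$ by (A1),
\begin{equation}\label{steps}
(t-1)(\lambda-M+1)\le M-1 .
\end{equation}
So the process stops, say after $t$ steps.

If the final $A$ is not safe, then by (A1) some nonempty $J\subseteq A$ has $\delta(J)=0$. Thus
$e(J)=-\chi(J)\lambda$ is a positive integer. So $\lambda=M+a/b$ is rational and $b$ divides
$\chi(J)$. Hence $b\lambda\le e(J)\le t(M-1)$, which gives $t-1\ge b$. Now \eqref{steps} yields
$a+b\le M-1$, contrary to our assumption.
\end{proof}

\begin{lemma}[Halving]\label{halve}
Let $2m\le M$, and suppose that $(G,\bar x)$ and $(H,\bar y)$ have a common $2m$-chart $K$. For every
$x\in G$ there is $y\in H$ such that $(G,\bar xx)$ and $(H,\bar yy)$ have a common $m$-chart.
\end{lemma}

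\begin{proof}
Choose $(2m-1)$-closed copies $A\subseteq G$ and $B\subseteq H$ of $K$, \emph{with $x\in A$ if
possible}. Both are $m$-closed. If $x\in A$, let $y$ be the corresponding vertex of $B$, and we are
done.

Let $x\notin A$. It suffices to find an $m$-chart $A'$ of $(G,\bar xx)$, with
$A+x\subseteq A'\subseteq G$, such that either $A'=A+x$ or
\[
e(A')\le e(A)+m\quad\text{and}\quad\chi(A')\le\chi(A).
\]
Indeed, in the latter case $A'$ is safe over $A$ by Lemma~\ref{closed}(i), and
$\delta(A')-\delta(A)\le m/\lambda<1-m/\lambda$. So in both cases Lemma~\ref{extend} extends $B$ to
an $m$-closed copy of $A'$, and we take for $y$ the image of $x$.

If $A+x$ is not $(m-1)$-closed, let $A'$ be a witness. It has at most $m-1$ new edges, and
$\chi(A')\le\chi(A+x)-1=\chi(A)$. By Lemma~\ref{closed}(i) it is $m$-closed, so it is an $m$-chart.

Suppose instead that $A+x$ is $(m-1)$-closed. Then $d(x,A)\ge m$, by Lemma~\ref{closed}(ii). Paths
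of length at most $m$ between old pebbles lie in $A$. It remains to cover the \emph{legs}, by which
we mean the paths of length $m$ from an old pebble to $x$. If there is no leg, take $A'=A+x$.

Let $P$ be any leg. It uses no edge of $A$, since $d(x,A)\ge m$. Adding its edges to $A$ in order
never increases $\chi$. By Lemma~\ref{closed}(i), $A\cup P$ is $(m-1)$-closed and
$\chi(A\cup P)=\chi(A)$. The equality means that $P$ is loose and meets $A$ only in its starting
vertex.

All legs start at the same vertex. Otherwise the union of two legs contains a path $Q$ between
distinct old pebbles that uses no edge of $A$. By Lemma~\ref{closed}(ii), $Q$ has length at least
$2m$. So it uses every edge of both legs, has length $2m$, and contains $x$. As $K$ is a $2m$-chart,
$x$ lies in a $(2m-1)$-closed copy of $K$, contrary to the choice of $A$.

Hence the graphs $A\cup P$, over all legs $P$, are $(m-1)$-closed copies of one marked graph. Take
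any of them as $A'$.
\end{proof}

\begin{lemma}[Last rounds]\label{last}
If $(G,\bar x)$ and $(H,\bar y)$ have a common $2$-chart, then Duplicator wins the game with $s-1$
further rounds.
\end{lemma}

\begin{proof}
Say Spoiler first plays $x\in G$. Choose $1$-closed copies $A\subseteq G$ and $B\subseteq H$ of the
chart, with $x\in A$ if possible. Duplicator answers moves in $A$ or $B$ by the isomorphism, and
repeated moves by repeated answers. She answers any other move by an unpebbled vertex outside $A$
and $B$.

An edge not in $A$ has at most one vertex in $A$, and likewise for $B$. So she can lose only if the
$s-1$ new pebbles are distinct, lie outside $A$ and $B$, and form an edge with an old pebble on one
side only. We may therefore assume that all moves, including $x$, are unpebbled vertices outside $A$
and $B$.

By the choice of $A$, no path of length at most $2$ between old pebbles contains $x$. So $x$ is
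adjacent to at most one old pebble. If there is none, Lemma~\ref{extend}(ii) with $m=1$ gives
$y\notin B$ adjacent to no old pebble, and Duplicator wins. Otherwise let $u$ be that pebble, and
$u'$ its partner in $H$. Apply Lemma~\ref{extend}(i), with $m=1$, to $B$ with a new edge meeting $B$
only in $u'$; this edge adds $1/\lambda<1-1/\lambda$ to $\delta$. We obtain $y\notin B$ adjacent to
$u'$ and to no other old pebble. Duplicator plays $y$.

She now keeps the statement ``$u$ and all the new pebbles lie in a common edge'' equivalent to its
counterpart for $u'$ in $H$, which wins the game. Once false, both statements stay false. Suppose
both are true and she must move, say in $H$. To keep the statement true, she plays an unused vertex
of the common edge, which meets $B$ only in $u'$. To make it false, she avoids all edges through
$u'$ and $y$. There are finitely many of these by (A1), because $j$ such edges form a graph with
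$\delta\le2-j(1-1/\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $G,H$ be models, and let Spoiler first play $x\in G$. Take $A\ni x$ from Lemma~\ref{first}. By
(A2), $H$ contains an $(M-1)$-closed copy of $A$, and Duplicator plays the image of $x$. With one
pebble, the only path with pebbled ends has length $0$, so $A$ is a common $M$-chart. After $k-s$
more rounds, Lemma~\ref{halve} gives a common $2$-chart. Lemma~\ref{last} covers the remaining $s-1$
rounds.

So all models agree on each sentence of depth at most $k$. Either the sentence or its negation
therefore has probability tending to $1$.
\end{proof}

\section{Failure of the law}\label{fail}

In the last two sections $R$ is a constant, sufficiently large in terms of $s$, $k$ and $\lambda$.
The \emph{core} of a graph is the union of its subgraphs $J$ with $v(J)\le R$ and $\delta(J)\le0$.
By \eqref{drop}, if the core is a copy of a fixed graph $D$ with $\delta(D)=0$, and
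$R\ge v(D)+s\lambda$, then the core is $m$-closed for all $m<\lambda$.

\begin{lemma}\label{core}
Let $D$ be a graph, possibly empty, with $v(D)\le R$, $\delta(D)=0$, and $\delta(J)\ge0$ for all
$J\subseteq D$. The core of $G^s(n,p)$ is a copy of $D$ with probability $\Omega(1)$.
\end{lemma}

\begin{proof}
Condition on the presence of a fixed copy $D_0$. Consider the potential subgraphs
$J\not\subseteq D_0$ with $v(J)\le R$ and $\delta(J)\le0$. Each has an edge outside $D_0$, as
otherwise $\delta(J)>\delta(J\cap D_0)\ge0$. So its conditional probability $p_J$ is at most
$p=o(1)$. Those $J$ with given $v(J)$, $e(J)$ and $J\cap D_0$ contribute
$O(n^{\delta(J)-\delta(J\cap D_0)})=O(1)$ to $\sum p_J$. Hence $\sum p_J=O(1)$.

By Harris's inequality, applied to the remaining edges, none of these $J$ appears with conditional
probability at least $\prod(1-p_J)=\Omega(1)$. So the core equals $D_0$ with probability
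$\Omega(p^{e(D)})=\Omega(n^{-v(D)})$. Sum over the $\Omega(n^{v(D)})$ choices of $D_0$, which give
disjoint events.
\end{proof}

Let $E(x_1,\dots,x_j)$ stand for $\exists x_{j+1}\dots\exists x_s\,N(x_1,\dots,x_s)$, a formula of
depth $s-j$. By repeated halving,
\begin{equation}\label{dist}
\text{``$d(x,y)\le j$'' is expressible in depth $r+s-2$ whenever $0\le j\le2^r$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Consider two formulas of depth $s$:
\begin{align*}
C_2(x)&:\quad\exists y\,\exists z\,\Bigl[E(x,y,z)\wedge\exists w_3\dots\exists w_s
 \Bigl(N(x,y,w_3,\dots,w_s)\wedge\bigwedge_i w_i\ne z\Bigr)\Bigr],\\
C_3(x)&:\quad\exists y\,\exists z\,\bigl[E(x,y)\wedge E(y,z)\wedge E(x,z)\wedge\neg E(x,y,z)\bigr].
\end{align*}
Witnesses to $C_i(x)$ give $i$ distinct edges that form a $2i$-cycle through $x$ in the incidence
graph.

For $r\ge2$ and $0\le j\le2^r-4$, the statement ``$x$ is within distance $j$ of a vertex satisfying
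$C_i$'' is expressible in depth $r+s-2$. For $r=2$ it is $C_i(x)$. To pass from $r$ to $r+1$, split
$j$ into parts of size at most $2^r$ and $2^r-4$, quantify the intermediate vertex, and use
\eqref{dist}.

Write $\lambda-5=j_2+j_3$ with $0\le j_2,j_3\le M-4$. Let $\varphi$ say that some vertex is within
distance $j_2$ of a $C_2$-vertex and within distance $j_3$ of a $C_3$-vertex. Taking $r=k-s+1$ shows
that $\varphi$ has depth at most $k$.

If $\varphi$ holds, its witnesses form a connected subgraph with at most $\lambda$ edges whose
incidence graph has two different cycles. This subgraph has $\chi\le-1$, hence $\delta\le0$. So
$\varphi$ is false when the core is empty.

Now take two edges sharing exactly two vertices and, disjointly, a triangle: three edges whose
pairwise intersections are three distinct single vertices. Join a degree-two vertex of one part to a
degree-two vertex of the other by a new loose path of length $\lambda-5$, identifying the two
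vertices if $\lambda=5$. The resulting graph $D$ has $\lambda$ edges and $\chi(D)=-1$, so
$\delta(D)=0$. In a proper subgraph no component contains both cycles, so $\delta\ge\chi\ge0$ there.
If the core is a copy of $D$, then it is $1$-closed, so no edge contains all three corners of its
triangle. Hence $\varphi$ is true.

By Lemma~\ref{core}, both $\varphi$ and $\neg\varphi$ have probability $\Omega(1)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Limit points}\label{lim}

\begin{proof}[Proof of Theorem~\ref{limit}]
For an integer $q\ge1$, put
\[
L=2^{k-s-3},\qquad t=2q+1,\qquad \lambda=\frac{Lt}{t-2},\qquad\text{so that}\quad
1-\frac L\lambda=\frac2t .
\]
As $q\to\infty$, $\lambda$ decreases strictly to $L$. So it suffices to show that
$\alpha(\lambda)\in S_k$.

Given vertices $x_1,x_2$, call a vertex a \emph{midpoint} if it is within distance $L/2$ of both,
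and \emph{remote} if its distance from each exceeds $L$. Say that $z$ \emph{covers} $u$ if
$d(z,u)\le L$. Let $\psi$ be the sentence
\begin{quote}
there are $x_1,x_2$ with $d(x_1,x_2)\ge L$ such that, for all remote $z_1,z_2$, some midpoint is
covered by neither $z_1$ nor $z_2$.
\end{quote}
By \eqref{dist}, its depth is at most $5+(k-s-3)+(s-2)=k$.

\medskip\noindent
\emph{Step 1. With probability tending to $1$, for all $x_1,x_2$ and every set $U$ of $q$ other
vertices, some remote vertex covers all of $U$.}

This is a first-order statement, so we may work in a model. By \eqref{drop} and (A1), repeatedly
passing to a witness leads to an $L$-closed subgraph $B$ containing $x_1,x_2$ and $U$. Let $Z$
consist of a new vertex $z$ and $q$ loose paths of length $L$ from $z$ to the vertices of $U$,
otherwise disjoint from each other and from $B$.

Suppose $B\subsetneq J\subseteq B\cup Z$, and $J$ contains exactly $j$ of these paths in full.
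Counting the components of the forest $J\cap Z$ that meet $U$ gives
\[
\chi(J)-\chi(B)=\chi(J\cap Z)-q\ge\min(0,1-j).
\]
If $j=0$, then $\delta(J)>\delta(B)$ as in Lemma~\ref{closed}(i). If $j\ge1$, then
$\delta(J)-\delta(B)\ge1-j+jL/\lambda=1-2j/t>0$. So $B\cup Z$ is safe over $B$. Also
$\delta(B\cup Z)-\delta(B)=1/t<1-L/\lambda$. By Lemma~\ref{extend}(i), $B$ extends to an $L$-closed
copy of $B\cup Z$. In it, $z$ covers $U$, and $z$ is remote by Lemma~\ref{closed}(ii).

\medskip\noindent
\emph{Step 2. $\neg\psi$ has probability $\Omega(1)$.}

Suppose that $d(x_1,x_2)\ge L$ and that there are $t$ distinct midpoints. Let $T_i$ be a union of
$t$ shortest paths from $x_i$, one to each of them. It is connected, so $\chi(T_i)\le1$. The graphs
$T_1,T_2$ share at least $t$ vertices. They share no edge, since that would give $d(x_1,x_2)<L$.
Hence
\[
\delta(T_1\cup T_2)\le2-t+tL/\lambda=0 .
\]
So if the core is empty, every such pair $x_1,x_2$ has at most $2q$ midpoints. If the conclusion of
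Step~1 also holds, two remote vertices cover them all, and $\psi$ is false. Apply Lemma~\ref{core}.

\medskip\noindent
\emph{Step 3. $\psi$ has probability $\Omega(1)$.}

Let $D$ consist of $t$ loose paths of length $L$ from $x_1$ to $x_2$, otherwise disjoint. Then
$\delta(D)=0$. A subgraph containing exactly $j\ge1$ of the paths in full has $\chi\ge2-j$, so it has
$\delta\ge2-2j/t\ge0$. The other subgraphs are forests. By Lemma~\ref{core}, it suffices to prove
$\psi$ when the core is $D$.

In that case $D$ is $L$-closed, so $d(x_1,x_2)=L$. The central vertices $v_{L/2}$ of the $t$ paths
are midpoints. If $\psi$ fails, some remote $z$ covers $q+1$ of them. Let $Z$ be a union of $q+1$
shortest paths from $z$, one to each. It is connected and has at most $(q+1)L$ edges. It avoids
$x_1$ and $x_2$, since $z$ is remote. Thus $Z\cap D$ is a forest with at least $q+1$ components, and
\[
\delta(D\cup Z)\le\delta(D)+\chi(Z)-\chi(Z\cap D)+\frac{(q+1)L}{\lambda}
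\le1-\frac{2(q+1)}t<0 .
\]
So $D\cup Z$ lies in the core $D$, which contradicts $\delta(D)=0$.
\end{proof}

\end{document}
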